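# Exact denominators of the Kontsevich integral and of Drinfeld associators, and the primes in the LMO invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in every degree the least common denominator of the Kontsevich integral of framed links, and that of unframed knots. We construct an even rational Drinfeld associator whose denominators are the smallest possible in all degrees simultaneously. This settles an optimality question of Alekseev, Podkopaeva and Ševera. We also lower Le's bound $2n+1$ for the primes in the degree $n$ denominator of the LMO invariant to the optimal bound $n+1$, for all closed 3-manifolds and $n\ge2$.

## 1. Introduction

We use three kinds of completed graded spaces: chord diagrams $\mathcal A(X)$ on a 1-manifold $X$, series $\mathbb Q\langle\langle x,y\rangle\rangle$, and trivalent graphs $\mathcal D$ modulo AS and IHX. An element is *integral* if it is an integer combination of diagrams, words or graphs, respectively. We write $z_n$ for the degree $n$ part of $z$, and $\operatorname{den}z_n$ for the least positive integer $d$ such that $dz_n$ is integral. Put
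$$a_p(n)=\Big\lfloor \frac n{p-1}\Big\rfloor+v_p\Big(\Big\lfloor \frac n{p-1}\Big\rfloor!\Big),\qquad M_n=\prod_p p^{a_p(n)} .$$
The $M_n$ are Minkowski's numbers $1,2,24,48,5760,\dots$ for $n=0,1,2,\dots$

### Previous results

Le [Le] constructed an even associator in the algebra of diagrams on three strands whose logarithm has degree $n$ denominator dividing $(2!\cdots n!)^4(n+1)!$. He deduced the same bound for the Kontsevich integral $Z$. He also showed that for rational homology spheres no prime greater than $2n+1$ divides the degree $n$ denominator of the LMO invariant $\Omega$. I know of no later improvement of this last bound.

Lescop [Les] improved the bound for $Z$. The best general results are due to Alekseev, Podkopaeva and Ševera [APS]:

* There is a rational associator with degree $n$ denominator dividing $D(n)=\prod_{p\le n+1}p^{\lfloor pn/(p-1)^2-1/(p-1)\rfloor}$. The same bound holds for the Kontsevich integral of knots.
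* For each prime $p$ separately, there is an associator over $\mathbb Q_p$ with degree $n$ denominator dividing $p^{a_p(n)}$.

They do not obtain even associators. They ask whether the second estimate is optimal, and prove optimality only in degree $p-1$.

### New results

**Theorem 1.** *There is an even rational Drinfeld associator $\Phi$ with $\operatorname{den}\Phi_n=M_n$ for every even $n$.*

*Conversely, for every rational associator and every even $n$, $M_n$ divides $\operatorname{den}\Phi_n$. Over $\mathbb Q_p$, the denominator is divisible by $p^{a_p(n)}$. These lower bounds also hold for associators in Le's wider sense, which need not be horizontal or group-like.*

Let $\nu$ be the value of $Z$ on the 0-framed unknot $U$. For an unframed knot $K$, let $\bar Z(K)$ be its Kontsevich integral modulo isolated chords. Let $J(K)=\bar Z(K)\nu^{-1}$ be the multiplicative normalization.

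**Theorem 2.**

*(a) The least common denominator of $Z(L)_n$ over all framed links is exactly $M_n$. The unknot with framing $1$ attains it in every degree.*

*(b) The least common denominator of $\bar Z(K)_n$ over all knots is exactly $M_n$ for even $n$, and exactly $M_{n-3}$ for odd $n\ge3$. The knot $3_1\#4_1$ attains it in every degree.*

*(c) $\operatorname{den}J(K)_n$ divides $M_{n-2}$ for even $n\geq 2$, and $M_{n-3}$ for odd $n\ge3$.*

The upper bound $M_n$ in (a) and (b) also follows from the $p$-adic theorem of [APS], and I do not claim it as new. The equalities and the smaller bounds are new. Part (c) confirms a suspicion of Willerton [W, Appendix].

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $D(n)$ of [APS] | 24 | 96 | 5760 | 69120 | 5806080 | 23224320 |
| $Z$, exact | 24 | 48 | 5760 | 11520 | 2903040 | 5806080 |
| $\bar Z$, exact | 24 | 1 | 5760 | 24 | 2903040 | 5760 |
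| $J$, bound | 1 | 1 | 24 | 24 | 5760 | 5760 |

**Theorem 3.** *Let $n\ge2$.*

*(a) For every closed connected oriented 3-manifold $N$, no prime greater than $n+1$ divides $\operatorname{den}\Omega(N)_n$. Every prime $p\le n+1$ occurs for some rational homology sphere.*

*(b) If $N$ is an integral homology sphere, the odd part of $\operatorname{den}\Omega(N)_n$ divides $M_{n-1}$. So only primes $p\le n$ occur, and all of these occur for the Poincaré sphere.*

For $J$ and $\Omega$, I do not claim that the exponents are optimal.

The use of a Galois fixed point and of approximation in §3 comes from [APS]. The new point there is to achieve evenness without loss, notably at $p=2$. Section 6 uses the Galois action on tangles, an idea of Kassel–Turaev [KT] and Furusho [F]. Galois weights were applied to finite type invariants of knots in [BH].

## 2. Preliminaries

### Arithmetic

We have
$$a_p(k)+a_p(l)\le a_p(k+l),\qquad v_p((k+1)!)\le\lfloor k/(p-1)\rfloor,\qquad a_2(k)=k+v_2(k!).\tag{1}$$

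In any of our spaces, let $R^{(d)}$ be the set of series $z$ such that $z_n=0$ for $n<d$ and $M_{n-d}z_n$ is integral for $n\ge d$. Put $R=R^{(0)}$, and let $R_p$ be its analogue over $\mathbb Z_p$. By (1), $R^{(d)}R^{(e)}\subset R^{(d+e)}$. Hence an element of $R$ or $R_p$ with constant term $1$ has its inverse in the same set.

For a chord $t$, (1) also gives
$$e^{\pm t/2}\in R,\qquad e^{t/2}-e^{-t/2}=\sum_{k\text{ even}}\frac{t^{k+1}}{2^k(k+1)!}\in R^{(1)}.\tag{2}$$

For odd $p$, let $\lambda$ be an odd positive integer that is a primitive root modulo $p^2$. For $p=2$, let $\lambda=5$. Then
$$v_p(\lambda^n-1)=\begin{cases}a_p(n)-a_p(n-1),&p\text{ odd},\ n\ge1,\\ a_2(n)-a_2(n-2)-v_2(n-1),&p=2,\ n\ge2.\end{cases}\tag{3}$$
The second expression equals $2+v_2(n)$. Let $\psi$ multiply degree $n$ by $\lambda^n$, and let $\varepsilon$ multiply it by $(-1)^n$.

### Associators

A Drinfeld associator is a group-like series $\Phi(x,y)$ satisfying $\Phi(y,x)=\Phi(x,y)^{-1}$, the pentagon equation, and the hexagon equation with braiding $e^{t/2}$. It has $\Phi_1=0$. It is *even* if $\varepsilon\Phi=\Phi$. The element $\Phi(t_{12},t_{23})$ is an associator in the sense of [Le].

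We use two known facts.

**(A1)** [D, §5]. Rational associators exist, and $\varepsilon$ preserves the set of associators. Over a field of characteristic zero, the prounipotent group $GRT_1$ acts freely and transitively on this set through the linear operators
$$T_g(h)=h(gxg^{-1},y)\,g .$$
Its Lie algebra is graded and defined over $\mathbb Q$, with pieces $\mathfrak g_n\subset\mathbb Q\langle x,y\rangle_n$. An element $\sigma$ acts by $D_\sigma h=d_\sigma h+h\sigma$, where $d_\sigma$ is the derivation $x\mapsto[\sigma,x]$, $y\mapsto0$.

**(A2)** [APS, Theorems 2.1 and 3.1]. Let $F_2$ be the free group of rank two. There are an element $f$ in the closure of $[F_2,F_2]$ in the pro-$p$ completion of $F_2$, and an associator $\Phi$ over $\mathbb Q_p$, such that
$$\psi\Phi=\Phi\cdot f(e^x,\Phi^{-1}e^y\Phi).\tag{4}$$
Here $f$ comes from an element of $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ with $p$-adic cyclotomic character $\lambda$.

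### The Kontsevich integral

We recall the construction from [LM]; see also [CDM]. Present a blackboard-framed link as a composite of crossings, rebracketings $(AB)C\leftrightarrow A(BC)$, cups and caps. Assign to these $e^{\pm t/2}$, $\Phi(t_{AB},t_{BC})^{\pm1}$, $1$ and $1$. Here $t_{AB}$ is the sum of the chords joining the blocks $A$ and $B$, with orientation signs. Call the composite $Z^0$.

The value of $Z^0$ on a zigzag, which contains a single rebracketing, is $\nu^{-1}$. We identify diagrams on a line and on a circle. The invariant $Z$ is obtained from $Z^0$ by inserting $\nu$ at each maximum.

For links, $Z$ does not depend on the associator, even among associators in Le's sense. In particular $\nu$ does not. For a knot, $Z$ is group-like, and taking the mirror image applies $\varepsilon$.

## 3. An even rational associator in $R$

**Lemma 4.** *The associator in (4) satisfies $\Phi\in R_p$ and $\varepsilon\Phi-\Phi\in4R_p$.*

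The first assertion is in [APS]. We need the second as well.

*Proof.* The series $f(e^x,e^y)-1$ is a $\mathbb Z_p$-combination of monomials of length at least two in $e^x-1$ and $e^y-1$. If $j_1+\dots+j_m=j$ with all $j_s\ge1$, then $v_p(j_1!\cdots j_m!)\le (j-m)/(p-1)$. So this series starts in degree $2$, and its degree $j$ part has denominator dividing $p^{a_p(j-2)}$.

Assume that $\Phi$ satisfies the bound in degrees below $n$, where $n\ge2$. The degree $n$ part of (4), together with (1), shows that $p^{a_p(n-2)}(\lambda^n-1)\Phi_n$ is integral. By (3), the bound holds in degree $n$.

For $p=2$, formula (3) gives an extra factor $2^{v_2(n-1)}$. So the odd part of $\Phi$ lies in $2R_2$, and $\varepsilon\Phi-\Phi\in4R_2$. For odd $p$ we have $4R_p=R_p$. ∎

**Lemma 5.** *There is an even associator over $\mathbb Q$. For each $p$ there is an even associator in $R_p$.*

*Proof.* Let $\Phi$ be any associator. By (A1), $\varepsilon\Phi=T\Phi$ for a unique $T=T_g=\exp D_\sigma$. The operator $\varepsilon T\varepsilon=T_{\varepsilon g}$ takes $\varepsilon\Phi$ to $\Phi$, so it equals $T^{-1}$. Thus $S=\exp(D_\sigma/2)$ satisfies $\varepsilon S\varepsilon=S^{-1}$, and
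$$\varepsilon S\Phi=S^{-1}T\Phi=S\Phi .$$
So $S\Phi$ is an even associator over the same field.

Now take $\Phi$ from Lemma 4. If $g'\in1+4R_p$ has constant term $1$, then so does its inverse, and the formula for $T_{g'}$ gives
$$(T_{g'}-1)R_p\subset4R_p.\tag{5}$$
Let $g_{<n}$ be the truncation of $g$ below degree $n$. For $n\ge1$,
$$g_n=(\varepsilon\Phi-\Phi)_n-(T_{g_{<n}}\Phi-\Phi)_n .$$
By induction, Lemma 4 and (5) give $g\in1+4R_p$. Hence $(T-1)^kR_p\subset4^kR_p$.

Since $S=\sum_k\binom{1/2}{k}(T-1)^k$ and $4^k\binom{1/2}k\in\mathbb Z$, we get $S\Phi\in R_p$. ∎

**Proposition 6.** *There is an even rational associator in $R$.*

*Proof.* Suppose that we have an even rational associator $\Psi$ and even associators $\Phi^{(p)}\in R_p$, one for each $p$, all agreeing in degrees below $n$. Lemma 5 provides these for $n=1$. We modify them in degrees $\ge n$ so that they also agree in degree $n$. For odd $n$ there is nothing to do.

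Let $n$ be even. By (A1), $\delta_p=\Phi^{(p)}_n-\Psi_n$ lies in $\mathfrak g_n\otimes\mathbb Q_p$. It is $p$-integral for almost all $p$, because $a_p(n)=0$ for $p>n+1$. Apply the Chinese remainder theorem in a basis of the lattice $\mathfrak g_n\cap\mathbb Z\langle x,y\rangle$. This gives $\sigma\in\mathfrak g_n$ such that $\sigma-\delta_p$ is $p$-integral for every $p$.

Replace $\Psi$ by $\exp(D_\sigma)\Psi$, and $\Phi^{(p)}$ by $\exp(D_{\sigma-\delta_p})\Phi^{(p)}$. These associators are even and agree through degree $n$. The operator $D_{\sigma-\delta_p}^k$ is $p$-integral and raises degree by $kn$, and $v_p(k!)\le a_p(kn)$. So the new $\Phi^{(p)}$ still lies in $R_p$.

The successive $\Psi$ stabilize in each degree. Their limit is an even rational associator lying in every $R_p$. ∎

Le phrases his theorem in terms of $\log\Phi$. For our associator, expanding the logarithm shows that $\operatorname{den}(\log\Phi)_n$ divides $\operatorname{lcm}(1,\dots,n/2)\,M_n$ for even $n\ge2$.

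## 4. Upper bounds in Theorem 2

Compute $Z$ with the associator of Proposition 6. Then $\nu^{-1}\in R$, so $\nu\in R$. By (2), every factor of $Z(L)$ lies in $R$, and hence $Z(L)\in R$.

As usual, a double point stands for a positive crossing minus a negative one. The second formula in (2) gives
$$Z(L)\in R^{(d)}\quad\text{if $L$ has $d$ double points.}\tag{6}$$

Let $\mathcal K_d$ be the integer span of unframed singular knots with $d$ double points. The group $\mathcal K_d/\mathcal K_{d+1}$ is generated by the chord diagrams of degree $d$ without isolated chords. There are none for $d=1$. For $d=2$ there is one, and the Conway coefficient $c_2$ takes the value $1$ on it. Since $c_2(4_1)=-1$, every knot $K$ satisfies
$$K-U\in\mathcal K_2,\qquad K-U+c_2(K)(4_1-U)\in\mathcal K_3 .$$

The first relation and (6) give $J(K)-1\in R^{(2)}$. The knots $U$ and $4_1$ are amphichiral, so their Kontsevich integrals are even. The second relation therefore shows that the odd part of $\bar Z(K)$ lies in $R^{(3)}$. Since $\nu$ is even, so does the odd part of $J(K)$.

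This proves all the upper bounds in Theorem 2.

## 5. Lower bounds

Call a weight system on the circle *integral* if it takes integer values on chord diagrams. Weight systems are multiplied by
$$(uw)(D)=\sum u(D')\,w(D''),$$
summed over all splittings of the set of chords of $D$ into an ordered pair of subsets. If $z$ is group-like, then $(uw)(z)=u(z)w(z)$. A product of weight systems that vanish on diagrams with an isolated chord has the same property.

If $w$ is integral and homogeneous of positive degree, then **$w^k/k!$ is integral**. Indeed, $w^k(D)$ is a sum over ordered partitions of the chords into $k$ nonempty blocks. The symmetric group permutes these partitions freely and preserves the summand.

Let $b(D)$ be the number of circles obtained by oriented smoothing of all chords of $D$. The $\mathfrak{gl}_N$ weight system $D\mapsto N^{b(D)-1}h^{\deg D}$ is multiplicative under connected sum. It takes $\nu$ to $\sinh(Nh/2)/(N\sinh(h/2))$; see [LM2].

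Setting $N=0$ gives integral weight systems $w_k$ of degree $k$ that vanish on diagrams with an isolated chord, with
$$\sum_k w_k(\nu^{\pm1})h^k=\Big(\frac{\sinh(h/2)}{h/2}\Big)^{\mp1}.\tag{7}$$
For odd $p$, the first coefficient of $\sinh(h/2)/(h/2)$ that is not $p$-integral is $1/(2^{p-1}p!)$, in degree $p-1$. So both $z=\nu$ and $z=\nu^{-1}$ satisfy
$$w_2(z)=\pm\tfrac1{24},\qquad v_p(w_{p-1}(z))=-1\ \text{ for all odd primes }p.\tag{8}$$

**Lemma 7.** *Let $z$ be group-like and satisfy (8). For every even $n$ and every prime $p$ there is an integral weight system $W$ of degree $n$, vanishing on diagrams with an isolated chord, such that $v_p(W(z))=-a_p(n)$. In particular, $M_n$ divides $\operatorname{den}z_n$.*

*Proof.* For $p=2$ and $n=2k$, take $W=w_2^k/k!$. Then $-v_2(W(z))=3k+v_2(k!)=a_2(n)$.

For odd $p$, write $n=k(p-1)+2r$ with $0\le2r<p-1$, and take $W=w_2^r\,w_{p-1}^k/k!$. If $p=3$ then $r=0$. If $p\ge5$ then $w_2(z)$ is a $p$-adic unit. In both cases $-v_p(W(z))=k+v_p(k!)=a_p(n)$. ∎

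**Proof of Theorem 1.** For any associator, the zigzag construction takes $\Phi_n$ to $(\nu^{-1})_n$. It is a linear map that sends each diagram to a diagram, up to sign. So $\operatorname{den}(\nu^{-1})_n$ divides $\operatorname{den}\Phi_n$, and likewise over $\mathbb Q_p$. Lemma 7 gives the lower bounds, and Proposition 6 attains them. ∎

**Proof of Theorem 2.** Only the lower bounds remain.

(a) The unknot with framing $1$ has $z=\nu e^{t/2}$, where $t$ is the isolated chord. This $z$ satisfies (8), which settles even $n$.

For odd $n$ we have $M_n=2M_{n-1}$. Take $W$ from Lemma 7 in degree $n-1$, and multiply it by the degree one weight system $t\mapsto1$, whose value on $z$ is $1/2$. The product is integral, and its value on $z$ has valuation $-a_p(n)$.

(b) Let $K=3_1\#4_1$ and $z=Z(K)$. Since $c_2(K)=0$, we have $J(K)_2=0$. By §4, $J(K)$ is $p$-integral through degree $p-1$. Multiplicativity and (7) now show that $z$ satisfies (8). This settles even $n$.

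Let $V$ be the standard integer-valued invariant of order three [CDM]. It is additive, odd under mirror image, and equal to $\pm1$ on the trefoils. Let $u$ be its weight system, which is integral and vanishes on diagrams with an isolated chord. The difference $V-u\circ\bar Z$ is mirror-odd and has order at most two, so it vanishes. Hence $u(z)=V(K)=\pm1$.

For odd $n\ge3$, take $W$ from Lemma 7 in degree $n-3$. Then $v_p((uW)(z))=-a_p(n-3)$. ∎

## 6. The LMO invariant

### 6.1 Results used

Let $L$ be a framed link with $l$ components and linking matrix $Q$. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of $Q$. Let $\check Z(L)$ be $Z(L)$ with one more $\nu$ on each component. Write $U_a$ for the $a$-framed unknot and $\theta$ for the theta graph.

**(L1)** [LMO, BGRT]. There is a linear map $\iota_n$ with values in $\mathcal D_{\le n}$ that lowers degree by $nl$. The element $\iota_n\check Z(L)$ is invariant under handle slides and orientation changes, and $\Omega(S^3_L)_n$ is the degree $n$ part of
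$$\iota_n\check Z(L)\,\big(\iota_n\check Z(U_1)\big)^{-\sigma_+}\big(\iota_n\check Z(U_{-1})\big)^{-\sigma_-}.$$
If $\det Q\ne0$, the formal Gaussian integral $A(L)\in\mathcal D$ of $\check Z(L)$ has constant term $1$, and
$$\iota_n\check Z(L)=\big((-1)^l\det Q\big)^nA(L)_{\le n}.\tag{9}$$
The invariant $\tau(S^3_L)=A(L)A(U_1)^{-\sigma_+}A(U_{-1})^{-\sigma_-}$ of rational homology spheres is group-like and multiplicative under connected sum. It satisfies $\Omega(N)_n=|H_1(N)|^n\tau(N)_n$. For the Poincaré sphere, $\tau_1=\pm\theta/2$.

**(L2)** [BL]. Let $\omega_{2k}$ be the wheel with $2k$ legs. Put $E=\exp\sum b_{2k}\omega_{2k}$, where $\sum b_{2k}x^{2k}=\frac12\log\frac{\sinh(x/2)}{x/2}$. Let $E_{1/a}$ be $E$ with each leg weighted by $1/a$, and let $\langle\,,\rangle$ be the pairing that glues all legs. Then, for $a>0$,
$$A(U_{\pm1})=\langle E,E\rangle^{-1}e^{\mp\theta/16},\qquad \tau(S^3_{U_a})=\langle E,E^{-1}E_{1/a}\rangle\, e^{-(a-1)(a-2)\theta/(48a)}.\tag{10}$$

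Suppose $L$ has zero linking matrix, and let $L_k$ be $L$ with nonzero framings $k=(k_1,\dots,k_l)$. The wheeled form of the Gaussian integral gives
$$A(L_k)=e^{-\theta\sum_j k_j/48}\,P_L(1/k_1,\dots,1/k_l).\tag{11}$$
Here $P_L$ is formed from the wheeled $\check Z(L)$, a series of unitrivalent diagrams without struts that does not depend on $k$. One joins legs of equal colour in pairs in all ways, and each join of colour $j$ has weight $-1/k_j$.

**(L3)** [GGP, §4; G, §2]. For a Y-link $G$ in a closed 3-manifold $N$, put $[N;G]=\sum_{G'\subset G}(-1)^{|G'|}N_{G'}$. Let $\mathcal F_m(N)$ be the $\mathbb Z[1/2]$-span of these brackets with $|G|\ge m$. For $|G|=m$, the class of $[N;G]$ modulo $\mathcal F_{m+1}(N)$ has three properties:

1. It is unchanged when an edge slides along a framed knot.
2. It is additive when a leaf is cut in two along an arc.
3. It is zero if some leaf, with any framing, bounds a disc whose interior misses $G$.

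Also, rational homology spheres with isomorphic linking forms differ by surgery on a Y-link [Mat].

Orient each Y-graph as a surface. This orients its three leaves and orders them cyclically. For a perfect matching $\pi$ of the $3m$ leaves, let $G_\pi$ be a Y-link in a ball whose matched leaves form small positive Hopf links. Put $|\pi|=m$ and $z_\pi=\tau([S^3;G_\pi])$. Note that $m$ must be even.

**(L4)** [Le2; G, Theorem 2; Mas]. If $N$ is a rational homology sphere, then $\tau([N;G])$ vanishes in degrees below $|G|/2$. The degree $|\pi|/2$ part of $z_\pi$ is, up to sign, the trivalent graph defined by $\pi$.

### 6.2 A filtered lattice

Fix an odd prime $p$. Call $N$ a *$p$-sphere* if $H_1(N)$ is finite of order prime to $p$. We work in $\prod_n\mathcal D_n\otimes\mathbb Q_p$, with degreewise $p$-adic convergence.

For $m\ge1$, let $\Lambda_m$ be the closed $\mathbb Z_p$-span of all $\tau([N;G])/\tau(N)$, where $N$ is a $p$-sphere and $|G|\ge m$. We shall show that $\psi$ acts on $\Lambda_{2j}/\Lambda_{2j+2}$ as $\lambda^j$. This quotient may have torsion, so comparing leading terms would not suffice.

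The next lemma is standard clasper calculus; compare [G]. We include the proof to control the coefficients.

**Lemma 8.** *Let $N$ be a $p$-sphere and $|G|=m$. Modulo $\mathcal F_{m+1}(N)\otimes\mathbb Z_{(p)}$,*
$$[N;G]\equiv\sum_\pi\Big(\prod_{\{\ell,\ell'\}\in\pi}\operatorname{lk}(\ell,\ell')\Big)\,N\#[S^3;G_\pi].$$

*Proof.* Fix all leaves but one, $\ell$, and let $X$ be the complement of the fixed leaves. By properties 1–3, the class of the bracket is unchanged when $\ell$ changes framing, crosses itself, or crosses an edge. By property 2, it defines a homomorphism on $\pi_1(X)$. It is therefore linear in the homology class of $\ell$.

Since $N$ is a $p$-sphere, $H_1(X;\mathbb Z_{(p)})$ is free on the meridians $\mu_{\ell'}$ of the other leaves, and $[\ell]=\sum\operatorname{lk}(\ell,\ell')\mu_{\ell'}$.

Consider the term in which $\ell$ is a small meridian of $\ell'$, and expand $\ell'$ in the same way. By properties 1 and 3, only the term in which $\ell'$ is a meridian of $\ell$ survives. These two leaves now form a small Hopf link, and the other leaves have not changed.

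Repeat with the remaining leaves. A leaf left without a partner gives zero. Finally, slide the edges into a ball. ∎

Iterating Lemma 8 and using (L4), each generator of $\Lambda_m$ is a convergent series $\sum_{|\pi|\ge m}c_\pi z_\pi$ with $c_\pi\in\mathbb Z_p$. The set of such series is compact, so it equals $\Lambda_m$. In particular,
$$\Lambda_{2j-1}=\Lambda_{2j},\quad\text{and elements of $\Lambda_{2j}$ have $p$-integral degree $j$ part.}\tag{12}$$

### 6.3 Realizing $\psi$ by links

Use $\Phi$ and $f$ from (4), and choose $f_i\in[F_2,F_2]$ converging to $f$. For three adjacent blocks $A,B,C$, let $\alpha$ be the pure braid in which $A$ encircles $B$, and $\beta$ the one in which $B$ encircles $C$. Modify a presentation of a link as follows.

* Replace each crossing $\sigma^{\pm1}$ by $\sigma^{\pm\lambda}$.
* Precede each rebracketing $(AB)C\to A(BC)$ by the pure braid $f_i(\alpha,\beta)$. Treat inverse rebracketings inversely.

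Since $\lambda$ is odd, the components are preserved. Since $f_i\in[F_2,F_2]$, the linking matrix is multiplied by $\lambda$.

**Lemma 9.** *There are 0-framed long knots $K_i'$ with the following property. Let $L^{(i)}$ be obtained from $L$ by the modification above, followed by tying in $K_i'$ at each maximum and once more on each component. Then $\check Z(L^{(i)})\to\psi\check Z(L)$. If $\det Q\neq0$, then $A(L^{(i)})\to\psi A(L)$.*

*Proof.* In the bracketing $(AB)C$ we have $Z(\alpha)=e^{t_{AB}}$ and $Z(\beta)=\Phi^{-1}e^{t_{BC}}\Phi$. By (4), the value of each modified elementary piece tends to $\psi$ of the original value. So $Z^0$ of any modified presentation tends to $\psi$ of the original $Z^0$.

Modifying the zigzag gives 0-framed long knots $K_i$ with $Z(K_i)\to\nu\,(\psi\nu)^{-1}$. Let $K_i'$ be the connected sum of $p^i-1$ copies of $K_i$. Since $Z(K_i)^{p^i}=\exp(p^i\log Z(K_i))\to1$, we get $\nu Z(K_i')\to\psi\nu$. This proves the first limit.

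The second follows from (9), because $\iota_n\psi=\lambda^{nl}\psi\iota_n$ and $\det(\lambda Q)^n=\lambda^{nl}(\det Q)^n$. ∎

**Proposition 10.** *For $j\ge1$, $(\psi-\lambda^j)\Lambda_{2j}\subset\Lambda_{2j+2}$.*

*Proof. Step 1: convenient generators.* Fix a matching $\pi$ with $|\pi|=m$. Let $L$ be a split union of $3m/2$ Hopf links with zero framings, so that $S^3_L=S^3$. Label its components by the leaves, paired according to $\pi$. Present $L$ with $m$ disjoint boxes, where the three components belonging to the $s$-th vertex run parallel through box $s$.

For $S\subset\{1,\dots,m\}$, let $L_S$ be obtained by inserting the Borromean braid $c=[\sigma_1^2,\sigma_2^2]$ in the boxes $s\in S$. Inserting $c$ or $c^{-1}$ is surgery on a Y-graph whose leaves are meridians of the three strands [Mat; GGP, §2].

After surgery on a link with linking matrix $Q$, meridians of distinct components have linking numbers given by $-Q^{-1}$. So Lemma 8 gives
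$$y_\pi:=\sum_S(-1)^{|S|}\frac{A(L_S)}{A(L)}\equiv\pm z_\pi\pmod{\Lambda_{m+1}}.$$
Thus the $y_\pi$ with $|\pi|\ge2j$ also span $\Lambda_{2j}$ topologically. By (12), it suffices to prove
$$\psi y_\pi\equiv\lambda^{m/2}y_\pi\pmod{\Lambda_{m+1}}.\tag{13}$$

*Step 2: the modified links.* By Lemma 9, $\psi y_\pi$ is the limit of
$$y^{(i)}=\sum_S(-1)^{|S|}A(L_S^{(i)})/A(L^{(i)}).$$
The link $L^{(i)}$ has linking matrix $\lambda Q$, so surgery on it gives a $p$-sphere $N_i$. The link $L_S^{(i)}$ is obtained from $L^{(i)}$ by inserting, in each box $s\in S$, the braid
$$c_i=[\sigma_1^{2\lambda},\,f_i^{-1}\sigma_2^{2\lambda}f_i]\in F_2=\langle\sigma_1^2,\sigma_2^2\rangle .$$

The group $[F_2,F_2]$ is normally generated by $c$. Its quotient by $[F_2,[F_2,F_2]]$ is infinite cyclic, and there $c_i=c^{\lambda^2}$. Hence $c_i$ is a product of conjugates $wc^{e}w^{-1}$, with signs $e=\pm1$ summing to $\lambda^2$.

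To realize one such conjugate, insert $ww^{-1}$ and place the Y-graph for $c^{e}$ between the two factors. Its leaves are meridians whose orientations and cyclic order depend only on $e$. So inserting $c_i$ in box $s$ is surgery on a Y-link $H_s\subset N_i$ made of such Y-graphs.

*Step 3: expansion.* For disjoint Y-links $H_1,\dots,H_m$ in any $N$, inclusion–exclusion gives
$$\sum_S(-1)^{|S|}N_{\bigcup_{s\in S}H_s}\equiv\sum_{Y_1\in H_1,\dots,Y_m\in H_m}[N;Y_1\cup\dots\cup Y_m]\pmod{\mathcal F_{m+1}(N)}.\tag{14}$$

For the original link $L$, let $u(e_1,\dots,e_m)\in\Lambda_m/\Lambda_{m+1}$ be the class obtained from one Y-graph of sign $e_s$ in each box $s$. Then $u(1,\dots,1)=y_\pi$. Inserting $cc^{-1}$ does nothing, so (14) shows that $u$ is odd in each variable. Therefore $u(e_1,\dots,e_m)=e_1\cdots e_m\,y_\pi$.

In $N_i$, the linking numbers of the meridians are those for $L$ divided by $\lambda$. The formula of Lemma 8 is homogeneous of degree $3m/2$ in these numbers. So a term on the right of (14) for $N_i$, with signs $e_s$, contributes $\lambda^{-3m/2}e_1\cdots e_m\,y_\pi$ to $y^{(i)}$. Summing over all terms,
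$$y^{(i)}\equiv(\lambda^2)^m\lambda^{-3m/2}y_\pi=\lambda^{m/2}y_\pi\pmod{\Lambda_{m+1}}.$$
Since $\Lambda_{m+1}$ is closed, (13) follows. ∎

**Corollary 11.** *If $N$ and $N'$ are $p$-spheres with isomorphic linking forms, then $p^{a_p(n-1)}\big(\tau(N')/\tau(N)\big)_n$ is $p$-integral for all $n\ge1$.*

*Proof.* By (L3) and (12), $z=\tau(N')/\tau(N)-1$ lies in $\Lambda_1=\Lambda_2$. By Proposition 10,
$$\prod_{j=1}^{n-1}(\psi-\lambda^j)\,z\in\Lambda_{2n}.$$
By (12), its degree $n$ part $\prod_{j=1}^{n-1}(\lambda^n-\lambda^j)\,z_n$ is $p$-integral. By (3), the scalar factor has valuation $a_p(n-1)$. ∎

### 6.4 Proof of Theorem 3

Taking $N=S^3$ in Corollary 11 proves the bound in (b).

For (a), let $p>n+1$, so that $p\ge5$. Through degree $n$ the series $E$ is $p$-integral. The degree $d$ part of each pairing in (10) uses only the degree $d$ parts of its arguments. Hence $A(U_{\pm1})$, and $A(U_a)$ for $0<a<p$, are $p$-integral through degree $n$. By (L1), it suffices to show that $\iota_n\check Z(L)$ is $p$-integral for every framed link $L$.

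*Nonsingular diagonal linking matrices.* Use the notation of (11). A nonzero strutless diagram with $2d$ trivalent vertices has at most $2d$ legs of any one colour. Indeed, two legs of the same colour at one vertex give zero by AS. So the degree $d$ part of $P_L$ is a polynomial of degree at most $d$ in each variable.

Take all $k_j\in\{1,\dots,n+1\}$. The manifolds $S^3_{L_k}$ and $\#_jS^3_{U_{k_j}}$ are $p$-spheres with the same linking form. By Corollary 11, $A(L_k)/\prod_jA(U_{k_j})$ is $p$-integral through degree $n$. Hence so is $P_L(1/k_1,\dots,1/k_l)$.

The $n+1$ numbers $1,\frac12,\dots,\frac1{n+1}$ are distinct modulo $p$. Lagrange interpolation in each variable shows that the polynomial $(P_L)_{\le n}$ has $p$-integral coefficients. Thus, for arbitrary nonzero integers $k_j$, including multiples of $p$,
$$\iota_n\check Z(L_k)=\pm(k_1\cdots k_l)^nA(L_k)_{\le n}$$
is $p$-integral.

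*Arbitrary links.* Let $L$ have $l$ components. The map $\iota_n$ involves only degrees $\le n(l+1)$. So there is $r$, depending only on $p,n,l$, such that $\iota_n(p^rR_p)$ is $p$-integral.

Since $p$ is odd, $Q$ can be diagonalized by a congruence in $SL_l(\mathbb Z_p)$. The map $SL_l(\mathbb Z)\to SL_l(\mathbb Z/p^r)$ is onto. So after handle slides we may assume that all off-diagonal entries of $Q$ are divisible by $p^r$.

Insert full twists between pairs of components, and change framings, always by multiples of $p^r$, to obtain a link $L'$ with nonsingular diagonal linking matrix. Each change inserts a factor $e^{ct}$ or $e^{ct/2}$ with $p^r\mid c$. Such a factor lies in $1+p^rR_p$. By §4, all other factors lie in $R_p$, so
$$\check Z(L')-\check Z(L)\in p^rR_p .$$
Since $\iota_n\check Z(L')$ is $p$-integral, so is $\iota_n\check Z(L)$.

*Sharpness.* The coefficient of $\theta^n$ is an integer-valued functional on integral elements of $\mathcal D_n$. For the Poincaré sphere it equals $\pm1/(2^nn!)$, because $\tau$ is group-like. So every prime $p\le n$ occurs.

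Now let $p=n+1$ be prime. Use the integer-valued $\mathfrak{so}_3$ weight system, which places the Levi-Civita tensor at each vertex. It sends $\omega_{2k}$ to $2(-\rho^2)^k$, where $\rho$ is the norm on $\mathbb R^3$. So it sends $E$ to $\sin(\rho/2)/(\rho/2)$.

The Laplacian satisfies $\Delta^k\rho^{2k}=(2k+1)!$. Hence pairing a series of wheels with $E$ amounts to substituting $\rho^2=-h^2/4$, where $h$ records the degree. By (10), the image of $\Omega(S^3_{U_p})$ is
$$\frac{\sinh(h/4)}{h/4}\cdot\frac{ph/4}{\sinh(ph/4)}\cdot e^{\pm(p-1)(p-2)h/8}.$$
Through degree $p-1$, all coefficients of the three factors are $p$-integral, except for the coefficient $1/(4^{p-1}p!)$ of $h^{p-1}$ in the first. So $p$ divides $\operatorname{den}\Omega(S^3_{U_p})_n$. ∎

## References

* [APS] A. Alekseev, M. Podkopaeva, P. Ševera, *On rational Drinfeld associators*, Selecta Math. 17 (2011); arXiv:1002.2331.
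* [BGRT] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres III*, arXiv:math/9808013.
* [BH] P. Boavida de Brito, G. Horel, *Galois symmetries of knot spaces*, Compositio Math. 157 (2021).
* [BL] D. Bar-Natan, R. Lawrence, *A rational surgery formula for the LMO invariant*, Israel J. Math. 140 (2004); arXiv:math/0007045.
* [CDM] S. Chmutov, S. Duzhin, J. Mostovoy, *Introduction to Vassiliev Knot Invariants*, Cambridge Univ. Press, 2012.
* [D] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and on a group that is closely connected with* $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991).
* [F] H. Furusho, *Galois action on knots I*, Quantum Topol. 8 (2017).
* [G] S. Garoufalidis, *The mystery of the brane relation*, arXiv:math/0006045.
* [GGP] S. Garoufalidis, M. Goussarov, M. Polyak, *Calculus of clovers and finite type invariants of 3-manifolds*, Geom. Topol. 5 (2001).
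* [KT] C. Kassel, V. Turaev, *Chord diagram invariants of tangles and graphs*, Duke Math. J. 92 (1998).
* [Le] T. Le, *On denominators of the Kontsevich integral and the universal perturbative invariant of 3-manifolds*, Invent. Math. 135 (1999); arXiv:q-alg/9704017.
* [Le2] T. Le, *An invariant of integral homology 3-spheres which is universal for all finite type invariants*, arXiv:q-alg/9601002.
* [Les] C. Lescop, *About the uniqueness and the denominators of the Kontsevich integral*, arXiv:math/0004094.
* [LM] T. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).
* [LM2] T. Le, J. Murakami, *Kontsevich's integral for the Homfly polynomial and relations between values of multiple zeta functions*, Topology Appl. 62 (1995).
* [LMO] T. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology 37 (1998).
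* [Mas] G. Massuyeau, *Splitting formulas for the LMO invariant of rational homology three-spheres*, arXiv:1309.4565.
* [Mat] S. Matveev, *Generalized surgery of three-dimensional manifolds and representations of homology spheres*, Math. Notes 42 (1987).
* [W] S. Willerton, *An almost-integral universal Vassiliev invariant of knots*, arXiv:math/0105190.
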